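\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\RVc}{\mathrm{RV}_{\mathrm{cl}}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\SG}{\operatorname{K}_+}
\newcommand{\Isp}{\mathrm{I}_{\mathrm{sp}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
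\newcommand{\bR}{\mathbf{R}}

\title{The Hrushovski--Kazhdan theorem for maps, and without effectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Grothendieck semiring of definable sets, with or without volume forms, in every $1$-h-minimal theory of valued fields of residue characteristic zero. The answer is given in terms of the sort $\RV$ and a closure operator on it. This removes the effectivity hypothesis from the theorems of Hrushovski--Kazhdan and Stout--Vermeulen. We also show that every definable map, in any dimension, descends to $\RV$ after special bijections of its source and target. For bijections this answers a question of Hrushovski and Kazhdan.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hrushovski and Kazhdan \cite{HK} showed that a definable set in an algebraically closed valued field of residue characteristic zero is determined, up to definable bijection, by data in the leading term sort $\RV$. These data are subject to a single relation. The theorem was carried over to other structures by Yin \cite{Y1,Y2}, and to Hensel minimal fields by Stout and Vermeulen \cite{SV}.

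The results of \cite{HK} and \cite{SV} have two limitations. First, they classify definable sets only when finite definable subsets of $\RV$ lift to the valued field. This condition, called effectivity, fails for $\mathbb{Q}((t))$ and in the Denef--Pas language \cite[\S1.1]{SV}. Secondly, they concern isomorphism classes. Above dimension one, they do not show that a given bijection induces any map in $\RV$. We remove both limitations.

\subsection{The setting}

Throughout, $\T$ is a complete $1$-h-minimal theory of valued fields of residue characteristic zero \cite{CHR}. Examples are the V-minimal theories of \cite{HK}, Henselian fields with or without analytic structure, and power-bounded $T$-convex fields. One may also add arbitrary relations on $\RV$. ``Definable'' means definable without parameters.

The field sort is $\VF$, with valuation ring $\Oo$ and maximal ideal $\Mm$. We write the valuation multiplicatively, as $|x|$, with value group $\Gamma$. Let $\rv:\VF^\times\to\RV=\VF^\times/(1+\Mm)$ be the quotient map, and put $\rv(0)=\infty$. Let $\RV^{>0}=\rv(\Mm\setminus\{0\})$. The symbol $\RV^*$ stands for an unspecified power of $\RV\cup\{\infty\}$. For $A\subseteq\VF$, $\acl(A)$ is the set of \emph{field} elements that are model-theoretically algebraic over $A$.

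\subsection{The Grothendieck semiring}

Let $\SG\VF$ be the semiring of definable sets $X\subseteq\VF^n\times\RV^*$ that project finite-to-one to $\VF^n$, for some $n$, taken up to definable bijection. It is filtered by dimension.

For $\xi\in\RV^n$ put
\[
\cl(\xi)=\bigcap_{x\in\rv^{-1}(\xi)}\rv\big(\acl(x)\setminus\{0\}\big).
\]
An object of $\RVc[n]$ is a definable pair $(U,f)$, with $U\subseteq\RV^*$ and $f:U\to\RV^n$ finite-to-one. A morphism $(U,f)\to(U',f')$ is a definable bijection $h:U\to U'$ such that
\[
\cl(f(u))=\cl(f'(h(u)))\qquad\text{for all }u\in U.
\]
Let $\SG\RVc[*]=\bigoplus_n\SG\RVc[n]$. As in \cite{HK}, put $\LL(U,f)=\{(x,u):\rv(x)=f(u)\}$, and let $\Isp$ be the semiring congruence generated by $[1]_1\sim[1]_0+[\RV^{>0}]_1$. Here $[W]_n$ is the class of $W\subseteq\RV^n$ with its inclusion map.

\begin{thm}\label{A}
The map $\LL$ induces an isomorphism of filtered semirings
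\[
\SG\RVc[*]/\Isp\ \longrightarrow\ \SG\VF .
\]
\end{thm}

If $\T$ is effective, then $\cl$ is the algebraic closure in $\RV$, and every definable bijection is a morphism. One then recovers \cite[Theorem 8.8]{HK} and the isomorphism theorem of \cite{SV}. Without effectivity, \cite{HK} classifies sets only up to bijections defined over an effective base, and \cite{SV} obtains a surjective invariant that need not be injective.

For a Henselian field with any additional structure on $\RV$, the operator $\cl$ is polynomial dependence of leading terms (Proposition \ref{compute}). In that case Theorem \ref{A} is entirely explicit. Some datum beyond the induced structure on $\RV$ is necessary; see Example \ref{needed}.

\subsection{Definable maps}

For $X\subseteq\VF^n\times\RV^*$ let $\rho(x,\zeta)=(\rv(x),\zeta)$. The set $X$ is \emph{$\rv$-invariant} if it is a union of fibers of $\rho$. A \emph{special bijection} $X'\to X$ between such sets \cite[\S7.1]{HK} is the inverse of a composition of moves of two kinds. The first appends $\rv(x)$ to the $\RV$-coordinates. The second chooses definably, in some of the fibers of $\rho$, a graph $x_i=s((x_j)_{j\ne i})$, and replaces $x_i$ by $x_i-s$ on those fibers.

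\begin{thm}\label{B}
Let $X_0,\dots,X_m$ be definable $\rv$-invariant sets, and let $F_i:X_i\to X_{i-1}$ be definable maps. Then there are special bijections $h_i:X_i'\to X_i$ such that each $h_{i-1}^{-1}F_ih_i$ maps every fiber of $\rho$ onto a fiber of $\rho$.
\end{thm}

For a single bijection in dimension one this is \cite[Lemma 7.6]{HK}. Question 7.9 of \cite{HK} asks whether that lemma holds in higher dimensions, and Theorem \ref{B} shows that it does. The one-sided statement, in which fibers are only mapped \emph{into} fibers, is \cite[Lemma 7.8]{HK}. In the absence of the two-sided statement, \cite{HK,Y1,Y2,SV} compute the kernel of $\LL$ by a Fubini argument. As far as we know, Theorem \ref{B} is new even for algebraically closed valued fields.

One consequence is that finite group actions descend to $\RV$ (Corollary \ref{groups}). The theorem does not extend to two maps with a common source, nor to a self-map (Example \ref{sharp}).

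\subsection{Volume forms}

The same argument applies to sets with $\RV$-valued or $\Gamma$-valued volume forms. The categories are defined in \S\ref{forms}. Let $\mu\Isp$ be the congruence generated by $[1]_1\sim[\RV^{>0}]_1$, both sides carrying the form $1$.

\begin{thm}\label{C}
For either kind of volume form, $\LL$ induces an isomorphism of graded semirings
\[
\SG\mu\RVc[*]/\mu\Isp\ \longrightarrow\ \SG\mu\VF[*].
\]
\end{thm}

This removes effectivity from \cite[Theorem 8.28]{HK} and from its extension in \cite{SV}.

\subsection{Method and plan}

Theorem \ref{B} is an analogue for definable maps of monomialization and toroidalization of morphisms; compare \cite{Cut,AK}. We use no resolution of singularities. We fiber all the sets over one coordinate of $X_0$ and argue by induction.

The difficulty is that this function is not a coordinate on $X_1$. We make it a coordinate of a new chart, which differs from the old one by a map with good Taylor approximations of some order $R$. Blowups made in the new chart can be copied in the old one. A whole series of blowups in one direction costs only one order of approximation. The number of such series is bounded independently of $R$, so $R$ can be chosen in advance. Residue characteristic zero is used throughout, and we prove nothing in residue characteristic $p$.

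Section \ref{theories} lists what we need from \cite{CHR}. Section \ref{geometry} develops the Taylor estimates, and Section \ref{special} proves Theorem \ref{B}. Section \ref{lifting} determines which bijections lift from $\RV$. Theorems \ref{A} and \ref{C} are proved in Section \ref{main}.

\section{Hensel minimal theories}\label{theories}

We work in a large saturated model. ``$\RV$-definable'' means definable with parameters from $\RV$. An open ball of radius $\lambda\in\Gamma$ is a set $\{x:|x-a|<\lambda\}$. A finite set $C\subseteq\VF$ \emph{prepares} $W\subseteq\VF$ if every open ball disjoint from $C$ is contained in $W$ or disjoint from $W$.

Suppose that for each $b$ in a definable set there is a $b$-definable object with some first order property. By compactness these objects can be chosen uniformly in $b$, as in \cite[Lemma 2.3]{HK}. We use this freely.

\subsection{Known facts}

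Let $A\subseteq\VF$ be small. The following statements are from \cite{CHR}; see Corollary 2.6.6, Theorem 3.2.2, and \S\S2.5, 2.7, 3.2 and 5.3 there.

\begin{itemize}
\item[(F1)] If $W\subseteq\VF\times\RV^*$ is $(A\cup\RV)$-definable, then one finite nonempty $A$-definable set prepares all the fibers $W_\zeta$.
\item[(F2)] The theory $\T_A$ is $1$-h-minimal, and $\acl$ has the exchange property. A finite $A$-definable subset of $\VF^n$ admits an $A$-definable injection into $\RV^*$.
\item[(F3)] A chain of balls that is definable with parameters has nonempty intersection.
\item[(F4)] Let $g:\VF\to\VF$ be $(A\cup\RV)$-definable, and let $r\ge1$. There is a finite $A$-definable $C$ such that, on each open ball disjoint from $C$, the function $g$ is $r$ times differentiable and satisfies $|g(x)-g(a)|=|g'(a)||x-a|$ and
\[
\Big|g(x)-\sum_{j<r}\frac{g^{(j)}(a)}{j!}(x-a)^j\Big|\le|g^{(r)}(a)|\,|x-a|^r .
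\]
\end{itemize}

\subsection{Transitive balls}

Call an open ball \emph{transitive over $A$} if it is disjoint from $\acl(A)$. When $A=\emptyset$ we say \emph{transitive}.

\begin{lem}\label{basic}
\begin{enumerate}
\item A field element is $(A\cup\RV)$-definable if and only if it lies in $\acl(A)$.
\item All points of a ball transitive over $A$ have the same type over $A\cup\RV$.
\item If $D$ is an $(A\cup\RV)$-definable open ball of radius $\mu$, then some $c\in\acl(A)$ satisfies $|x-c|\le\mu$ for all $x\in D$.
\item A definable property of open balls that holds for all transitive balls holds for all open balls disjoint from some finite definable set.
\end{enumerate}
\end{lem}

\begin{proof}
A singleton prepared by $C$ is contained in $C$, so (1) follows from (F1) and (F2). Part (2) follows from (F1), and (4) is compactness. For (3), let $C$ prepare $D$. If $C$ were at distance $\delta>\mu$ from $D$, the open ball of radius $\delta$ around $D$ would miss $C$ and properly contain $D$.
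\end{proof}

The next lemma is our substitute for definable choice.

\begin{lem}\label{select}
Let $B$ be transitive over $A$, let $a\in B$, and let $W\subseteq\VF^d$ be nonempty and $(Aa\cup\RV)$-definable. Then there is a finite tuple $t$ from $\VF$ such that $B$ is transitive over $At$ and $W$ has a point with coordinates in $\acl(Ata)$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(1) we can choose the coordinates one at a time, so assume $d=1$. We may assume that $W$ misses $\acl(Aa)$. By (F1), $W$ contains a ball $c+\rv^{-1}(\xi)$ with $c\in\acl(Aa)$. Then $\rv^{-1}(\xi)$ misses $\acl(Aa)$. Take $t\in\rv^{-1}(\xi)$, so that $c+t\in W$.

Suppose $a'\in B\cap\acl(At)$. By exchange, $t\in\acl(Aa')$, so $\rv^{-1}(\xi)$ meets $\acl(Aa')$. But $a$ and $a'$ have the same type over $A\xi$, a contradiction.
\end{proof}

\subsection{Pointed sets}

Call a finite definable $C\subseteq\VF$ \emph{pointed} if there is a definable rule assigning a point $c(B)\in B\cap C$ to each open ball $B$ that meets $C$.

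\begin{lem}\label{pointed}
Every finite definable $C_0\subseteq\VF$ is contained in a pointed set.
\end{lem}

\begin{proof}
We use averages, as in \cite{HK}. In residue characteristic zero, the average of a finite subset of a ball lies in that ball. Let $C$ consist of the averages $\av(C_0\cap B')$, for $B'$ an open ball meeting $C_0$. Let $B$ meet $C$. If $B$ meets $C_0$, put $c(B)=\av(C_0\cap B)$. Otherwise every $B'$ with $\av(C_0\cap B')\in B$ contains $B$. The corresponding sets $C_0\cap B'$ form a finite chain, and we let $c(B)$ be the average of the largest.
\end{proof}

\section{Regular maps between boxes}\label{geometry}

\subsection{Taylor approximation}

Let $r\ge2$, and give tuples the maximum norm. All functions in this subsection are definable with parameters. A function $g:\Mm^d\to\VF$ is \emph{$r$-regular at $a$} if some polynomial $P_a$ over $\Oo$ satisfies
\[
|g(z)-P_a(z)|\le|z-a|^r\qquad\text{for all }z\in\Mm^d .
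\]
It is \emph{$r$-regular} if this holds at every $a$. This is a form of the condition $T_r$ of \cite{CCL}.

We always take $\deg P_a<r$. Since the residue field is infinite, the maximum of $|\sum p_j(z-b)^j|$ on $|z-b|\le\delta$ is $\max|p_j|\delta^{|j|}$. It follows that $P_a$ is unique, and that
\begin{equation}\label{whitney}
P_a-P_b=\sum_{|j|<r}p_j(z-b)^j\qquad\text{with }|p_j|\le|a-b|^{r-|j|}.
\end{equation}
In particular the differential of $g$ modulo $\Mm$ is the same at every point. We call it the \emph{reduced differential}.

A \emph{box} of dimension $d\ge0$ is a product $\bB$ of $d$ open balls. It is identified with $\Mm^d$ by a map $z\mapsto(a_i+l_iz_i)_i$, and we call $z$ \emph{normalized coordinates}. These require parameters, but the following notions do not depend on their choice, and are first order.

A function on $\bB$ is \emph{$r$-regular with bound $|m|$} if it is $m$ times an $r$-regular function of the normalized coordinates. A map between boxes is \emph{$r$-regular} if its components are, in normalized coordinates on both sides. It is an \emph{$r$-submersion} if moreover its reduced differential is surjective, and an \emph{$r$-isomorphism} if that differential is invertible.

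The $r$-regular functions on $\Mm^d$ form an $\Oo$-algebra, and satisfy $|g(z)-g(a)|\le|z-a|$. Composing the polynomials shows that compositions of $r$-regular maps are $r$-regular.

\begin{lem}\label{inverse}
\begin{enumerate}
\item An $r$-isomorphism is bijective, and its inverse is an $r$-isomorphism.
\item An $r$-submersion becomes an $r$-isomorphism on appending some coordinates of the source. In particular it is surjective.
\item Let $g:\Mm^d\to\Mm$ be $r$-regular, with $\partial g/\partial z_d$ a unit. Then $\{g=0\}$ is the graph of an $r$-regular map $\Mm^{d-1}\to\Mm$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (2) and (3) follow from (1). For (1), we may assume that $\phi:\Mm^d\to\Mm^d$ has the identity as its reduced differential. Then
\[
|\phi(x)-\phi(y)-(x-y)|<|x-y|\qquad(x\ne y),
\]
so $\phi$ is an isometry.

Suppose $b\in\Mm^d$ is not in the image. Any two of the sets $\{z:|z-x|\le|\phi(x)-b|\}$ meet. By (F3), applied in each coordinate, they have a common point $z$. Then $|\phi(z)-b|\le|\phi(x)-b|$ for all $x$. This fails for $x=z+b-\phi(z)$, so $\phi$ is onto.

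Let $Q$ be the formal inverse of $P_a$ at $\phi(a)$, truncated below degree $r$. It has coefficients in $\Oo$, and $|Q(\phi(z))-z|\le|z-a|^r=|\phi(z)-\phi(a)|^r$. So $\phi^{-1}$ is $r$-regular.
\end{proof}

\begin{lem}\label{divide}
Let $r\ge3$, and let $g(x,v)$ be $r$-regular on $\Mm^{d-1}\times\Mm$ with $g(x,0)=0$. Let $0\ne l\in\Mm$. Then $g(x,l(1+z))/l$ is $(r-1)$-regular on $\Mm^{d-1}\times\Mm$.
\end{lem}

\begin{proof}
After translating $x$, it suffices to consider a point $(0,z_0)$. Put $\beta=|l|$, $p=(0,l(1+z_0))$, $P=P_p$ and $E=g-P$. For $|x|\le\beta$ we have $|P(x,0)|=|E(x,0)|\le\beta^r$. So the coefficient of $x^j$ in $P(x,0)$ has absolute value at most $\beta^{r-|j|}\le\beta$. Hence $P(x,l(1+z))/l$ has coefficients in $\Oo$.

Let $q=(x,l(1+z))$ and $\delta=\max(|x|,|z-z_0|)$. It remains to show $|E(q)|\le\beta\delta^{r-1}$. If $|x|\le\beta$, then $|q-p|\le\min(\beta,\delta)$, and the inequality follows.

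Suppose $|x|>\beta$, and put $q_0=(x,0)$. The bound on the coefficients gives $|E(q_0)|=|P(x,0)|\le\beta|x|^{r-1}$. Now approximate $g(q)$ by $P_{q_0}(q)$, and apply \eqref{whitney} to $P-P_{q_0}$. This gives
\[
|E(q)-E(q_0)|\le\max_{1\le j\le r}|x|^{r-j}\beta^j=\beta|x|^{r-1}. \qedhere
\]
\end{proof}

\subsection{Adding a transitive variable}

\begin{lem}\label{one}
Let $B$ be transitive over $A$, of radius $\lambda$. Let $g$ be an $(A\cup\RV)$-definable function into $\VF$ whose domain contains $B$. Then $|g|$ and $|g'|$ are constant on $B$. For all $r$ and all $a\in B$, the functions $g$ and $g-g(a)$ are $r$-regular on $B$, with bounds $|g|$ and $\lambda|g'|$ respectively.
\end{lem}

\begin{proof}
Extend $g$ by zero. The conclusions of (F4) hold on $B$ for $g$ and all its derivatives. Each $\rv(g^{(j)})$ is constant on $B$, by Lemma \ref{basic}(2).

If $\lambda|g'|>|g|$, then $g\neq0$, and $x=a+g(a)/g'(a)$ lies in $B$. We get $|g(x)-g(a)|=|g(a)|$, although $\rv(g)$ is constant. So $\lambda|g'|\le|g|$. The same argument for the derivatives gives $\lambda^j|g^{(j)}|\le\lambda|g'|$ for $j\ge1$. Now apply (F4).
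\end{proof}

\begin{prop}\label{joint}
Let $B$ be a transitive ball and $\bB$ an $\RV$-definable box. Let $h$ be an $\RV$-definable function whose domain contains $B\times\bB$. If $h(x,\cdot)$ is $r$-regular with bound $\mu$ for every $x\in B$, then $h$ is $r$-regular with bound $\mu$ on $B\times\bB$. The same holds for $r$-regular maps into an $\RV$-definable box.
\end{prop}

\begin{proof}
The second statement follows from the first, on subtracting from each component a constant given by Lemma \ref{basic}(3).

Suppose that the first fails at some point $(a,b)$. For this $a$, the set of all such $b$ is $(a\cup\RV)$-definable. By Lemma \ref{select} we may take $b$ with coordinates in $\acl(ta)$, where $B$ is transitive over $t$. By Lemma \ref{basic}(1), $b=\gamma(a)$ for a $(t\cup\RV)$-definable function $\gamma$. By Lemma \ref{basic}(2), $\gamma(B)\subseteq\bB$.

Let $\lambda_i$ be the radii of the factors of $\bB$. By Lemma \ref{basic}(3) we have $|\gamma_i-c_i|\le\lambda_i$ on $B$, for some $c_i\in\acl(\emptyset)$. So $\gamma:B\to\bB$ is $r$-regular, by Lemma \ref{one}. Expand $h(x,\cdot)$ at $\gamma(x)$:
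\[
h(x,w)=\sum_{|j|<r}h_j(x)\,(w-\gamma(x))^j+E(x,w).
\]
The $h_j$ are $(t\cup\RV)$-definable, and $|h_j|\le\mu\prod_i\lambda_i^{-j_i}$. By Lemma \ref{one} they are $r$-regular with these bounds. So the sum is $r$-regular with bound $\mu$. In normalized coordinates,
\[
|E(x,w)|\le\mu\,|w-\gamma(x)|^r\le\mu\max(|w-b|,|x-a|)^r .
\]
Thus the required approximation exists at $(a,b)$, a contradiction.
\end{proof}

\section{Special bijections in several variables}\label{special}

\subsection{Presentations and blowups}

\begin{defn}
A \emph{presentation} $P$ of a definable set $X$ consists of a definable map $X\to\RV^*$, whose nonempty fibers are called \emph{cells}, and a definable family of bijections from the cells onto boxes, called \emph{charts}. The dimension of $P$ is the largest dimension of these boxes.

Two presentations are \emph{$r$-compatible} if they have the same cells, and their charts differ on each cell by an $r$-isomorphism.
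\end{defn}

Regularity of a map on a cell always refers to the chart.

\begin{defn}
Let $Z$ be a cell with chart $u:Z\to B_1\times\dots\times B_d$. To \emph{blow up} $Z$ in \emph{direction} $i$ with \emph{center} $s:\prod_{j\ne i}B_j\to B_i$ is to divide $Z$ into the fibers of $\rv(u_i-s)$. On the fiber $u_i=s$ we delete $u_i$ from the chart. On the other fibers we replace $u_i$ by $u_i-s$.

A \emph{step} blows up a definable family of cells, with definably given directions and centers. An \emph{$r$-stage} is a finite, possibly empty, sequence of steps with $r$-regular centers, subject to one condition. For each cell $Z$ of the initial presentation, all cells inside $Z$ that get blown up must have the dimension of $Z$, and must be blown up in the same direction.
\end{defn}

An $\rv$-invariant set has a \emph{standard presentation}. Its cells are the fibers of $\rho$, and its charts list the nonzero field coordinates.

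\begin{lem}\label{steps}
Let $P'$ be obtained by finitely many steps from the standard presentation of an $\rv$-invariant set $X$. Then some special bijection $X'\to X$ carries the standard presentation of $X'$ to $P'$.
\end{lem}

\begin{proof}
It suffices to treat one step. Append $\rv(x)$ to the $\RV$-coordinates, so that these determine the cell. Then, for each field coordinate $x_i$ in turn, replace $x_i$ by $x_i-s$ on the cells blown up in that direction.
\end{proof}

\subsection{Change of charts}

\begin{prop}\label{transport}
Let $r\ge3$, let $P$ and $Q$ be $r$-compatible, and let $Q'$ be obtained from $Q$ by an $r$-stage. Then an $(r-1)$-stage leads from $P$ to a presentation that is $(r-1)$-compatible with $Q'$.
\end{prop}

\begin{proof}
Fix a cell $Z$ that is blown up. Let $u$ and $w$ be its charts in $P$ and $Q$, normalized to have image $\Mm^d$. The directions and centers constructed below do not depend on the normalization, so they are definable uniformly in $Z$.

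Say the direction for $Q$ is the last one, and write $w=(w',w_d)$. Each blowup inside $Z$ takes place along the zero set of a function
\[
g_S=w_d-S(w'),
\]
where $S:\Mm^{d-1}\to\Mm$ is the sum of its center and the centers used for its ancestors. It produces the cell $\{g_S=0\}$ with chart $w'$. It also produces the cells $\{z\in Z:\rv(g_S(z))=\tau\}$, for $|\tau|$ below some bound, with chart $(w',g_S)$.

Every center after the first is $r$-regular with a bound $<1$. So $S$ is $r$-regular, and the reduced differential of $g_S$ is independent of $S$. Let $j$ be least such that $\partial g_S/\partial u_j$ is a unit, and let $u'$ list the other coordinates of $u$. By Lemma \ref{inverse}(3), $\{g_S=0\}$ is the graph $u_j=\widetilde S(u')$ of an $r$-regular map. Put $v_S=u_j-\widetilde S(u')$.

\smallskip\noindent\textbf{Claim.} The functions $\rv(g_S)$ and $\rv(v_S)$ have the same fibers in $Z$. On the zero set, $u'\mapsto w'$ is an $r$-isomorphism. On every other fiber, $(u',v_S)\mapsto(w',g_S)$ is an $(r-1)$-isomorphism.
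\smallskip

The map $(u',v_S)\mapsto(w',g_S)$ is an $r$-isomorphism of $\Mm^d$ that preserves the last coordinate hyperplane. So $\partial w'/\partial u'$ is invertible modulo $\Mm$, and $\partial g_S/\partial v_S$ has a constant nonzero residue $\epsilon$. Expanding at $(u',0)$ gives $\rv(g_S)=\epsilon\rv(v_S)$. This proves the first two assertions.

On the fiber $\rv(v_S)=\rv(l)$, use the normalized coordinates $(u',z)$, where $v_S=l(1+z)$. The map $w'$ is $r$-regular in these coordinates, and $\partial w'/\partial z$ vanishes modulo $\Mm$. By Lemma \ref{divide}, $g_S/l$ is $(r-1)$-regular, and its $z$-derivative is a unit. So the reduced differential is block triangular with invertible diagonal blocks. This proves the Claim.

We now copy the steps of $Q$ in $P$, always in direction $j$. The first blowup of $Z$ is copied with center $\widetilde S$. Suppose that a cell $\rv(v_S)=\rv(l)$ has been reached, with charts $(u',v_S)$ and $(w',g_S)$, and that $Q$ blows it up with center $s$. Put $S^+=S+s$. On this cell, $g_{S^+}/l=(g_S-s(w'))/l$ is an $(r-1)$-regular map to $\Mm$ whose $z$-derivative is a unit. So its zero set is the graph $v_S=\tilde s(u')$ of an $(r-1)$-regular center. Necessarily $v_S-\tilde s=v_{S^+}$.

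By the Claim for $S^+$, blowing up with center $\tilde s$ produces the same cells as in $Q$, with $(r-1)$-compatible charts. The Claim is always applied on the original cell $Z$, so the losses of regularity do not accumulate.
\end{proof}

\subsection{Families over the line}

Say that $P$ is \emph{fibered} by a definable $\pi:X\to\VF$ if, on each cell, $\pi$ is either constant or the first coordinate of the chart plus a constant. For $a\in\VF$ we then get a presentation $P_a$ of $\pi^{-1}(a)$ in $\T_a$. It is obtained by intersecting the cells with $\pi^{-1}(a)$, and dropping the first coordinate in the second case.

Suppose that $P'_a$ is obtained from $P_a$ by $\ell$ $r$-stages, uniformly in $a$. Index each cell that occurs along the way by its history. This consists of the original cell of $P$ and, for each step, either a mark that nothing was done, or the direction and the value of $\rv(u_i-s)$. We obtain cells $Z_{a,\zeta}$, with $\zeta\in\RV^*$, whose boxes $\bB_\zeta$ depend only on $\zeta$.

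If $B$ is an open ball and $Z_{a,\zeta}\ne\emptyset$ for all $a\in B$, put $Z_{B,\zeta}=\bigcup_{a\in B}Z_{a,\zeta}$. This set has an evident chart onto $B\times\bB_\zeta$, with first coordinate $\pi$. Below, ``sufficiently large'' means ``containing a certain finite definable set''.

\begin{lem}\label{spread}
For every sufficiently large pointed set $C$, there are $\ell+1$ $r$-stages leading from $P$ to a presentation with the following cells:
\begin{itemize}
\item the cells of $P'_c$, for $c\in C$;
\item the sets $Z_{B,\zeta}$, where $B$ is a maximal open ball disjoint from $C$, and $Z_{a,\zeta}$ is a cell of $P'_a$ for $a\in B$.
\end{itemize}
The charts are the given ones, except that the coordinate $\pi$ may be translated.
\end{lem}

\begin{proof}
By (F1), we may assume that $C$ prepares all the sets $\{a:Z_{a,\zeta}\ne\emptyset\}$. These include $\pi(Z)$ for each cell $Z$ of $P$. Over a ball disjoint from $C$, the same histories then occur for all $a$.

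Let $s_{a,\zeta}$ be the center used for $Z_{a,\zeta}$. By Proposition \ref{joint}, the map $(a,z)\mapsto s_{a,\zeta}(z)$ is $r$-regular when $a$ ranges over a transitive ball. By Lemma \ref{basic}(4) we may assume this for all open balls disjoint from $C$.

The first stage is as follows. Whenever $\pi(Z)$ is a ball $D$ meeting $C$, blow up $Z$ in the first direction along $\pi=c(D)$. Repeat as long as possible. This ends after at most $|C|$ steps. Each $\pi(Z)$ is now a point of $C$ or a maximal open ball disjoint from $C$.

For the remaining $\ell$ stages, perform the given steps in all fibers at once.
\end{proof}

\begin{prop}\label{prepare}
Let $P$ be a presentation of $X$ of dimension at most $n$, and let $r\ge2$. Let $g:X\to\VF$ be definable. Let $\chi$ be a definable map from $X$ to $\RV^*$, or to a definable quotient of $\RV^*$. Then after $n$ $r$-stages the following holds on each cell: $\chi$ is constant, and $g$ is constant or an $r$-submersion onto an open ball.
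\end{prop}

\begin{proof}
Use induction on $n$, for all $\T$. The case $n=0$ is trivial. Let $\pi$ be the first coordinate of the charts, and $0$ on cells of dimension zero. Apply the induction hypothesis to each $P_a$, and then Lemma \ref{spread}. By Lemmas \ref{basic}(4) and \ref{pointed}, it suffices to prove the conclusion on $Z_{B,\zeta}\cong B\times\bB_\zeta$ for a transitive ball $B$.

The map $\chi$ is constant on each slice, hence constant by Lemma \ref{basic}(2). The image of $g(a,\cdot)$ is an open ball of radius $\mu$, or a point, in which case we put $\mu=0$. Again $\mu$ is independent of $a\in B$. By Lemma \ref{basic}(1)--(3) there is an $\RV$-definable function $c$ such that $|g(a,z)-c(a)|\le\mu$ on $B\times\bB_\zeta$. By Proposition \ref{joint}, $g-c$ is $r$-regular with bound $\mu$.

Let $\nu=\lambda|c'|$, where $\lambda$ is the radius of $B$. Fix a point $p$ of the cell. By Lemma \ref{one}, $g-g(p)$ is $r$-regular with bound $\kappa=\max(\mu,\nu)$. If $\kappa=0$, then $g$ is constant. Otherwise $g$ maps into the open ball of radius $\kappa$ around $g(p)$. Some partial derivative of $g$, in normalized coordinates on the source, has absolute value $\kappa$. It is a derivative along $\bB_\zeta$ if $\mu\ge\nu$, and the derivative along $B$ if $\nu>\mu$. So $g$ is an $r$-submersion.
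\end{proof}

\subsection{Descent of maps}

By Lemma \ref{steps}, the following statement contains Theorem \ref{B}.

\begin{thm}\label{chain}
Let $F_i:X_i\to X_{i-1}$ $(1\le i\le m)$ be definable maps. Let $P_i$ be a presentation of $X_i$ of dimension at most $n$, and let $r\ge2$. Then after at most $mn(n+2)$ $r$-stages on each $P_i$, every $F_i$ maps each cell onto a cell by an $r$-submersion.
\end{thm}

\begin{proof}
Fix $n$. We use induction on $m$, the case $m=0$ being empty. For $m\ge1$ we show by a second induction that
\[
\ell(e)=(m-1)n(n+2)+n+e(n+1)
\]
stages suffice when $\dim P_0\le e$. Both inductions are over all $\T$ and all $r$. Note that $\ell(n)=mn(n+2)$.

Let $e=0$. Then the cells of $P_0$ are points, indexed by a subset of $\RV^*$. By Proposition \ref{prepare}, $n$ stages make $F_1$ constant on each cell. This persists under further steps. Now apply the induction hypothesis to $X_m\to\dots\to X_1$.

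Let $e>0$. Put $L=\ell(e-1)+1$ and $R=r+L$. Let $\pi_0$ be the first coordinate of the charts of $P_0$, and $0$ on cells of dimension zero. Let $\pi_i$ be its pullback to $X_i$.

For $i\ge1$, apply Proposition \ref{prepare} to $\pi_i$, with $R$ in place of $r$. After $n$ stages we reach a presentation $P_i^*$. On each cell where $\pi_i$ is not constant, omit the first coordinate in which its reduced differential is nonzero, and put $\pi_i$ in front of the others. By Lemma \ref{inverse} this gives a presentation $Q_i$ that is $R$-compatible with $P_i^*$ and fibered by $\pi_i$. Put $Q_0=P_0^*=P_0$.

For each $a\in\VF$, the sets $\pi_i^{-1}(a)$ form a chain, with presentations $Q_{i,a}$, and $\dim Q_{0,a}\le e-1$. By induction in $\T_a$, after $\ell(e-1)$ $R$-stages the maps of this chain send cells onto cells by $R$-submersions. Choose these stages uniformly in $a$.

Let $B$ be a transitive ball. For $a\in B$, the map $F_i$ sends a final cell $Z_{a,\zeta}$ onto a final cell $Z_{a,\zeta'}$. By Lemma \ref{basic}(2), $\zeta'$ is independent of $a$. So $F_i:Z_{B,\zeta}\to Z_{B,\zeta'}$ has the form $(a,z)\mapsto(a,F_{i,a}(z))$. It is $R$-regular by Proposition \ref{joint}, and it is an $R$-submersion because each $F_{i,a}$ is one. By Lemma \ref{basic}(4), the same holds for all open balls disjoint from a sufficiently large pointed set $C$.

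Apply Lemma \ref{spread} to all the $Q_i$, with one such $C$. In $L$ $R$-stages we reach presentations $Q_i'$ for which every $F_i$ maps cells onto cells by $R$-submersions.

Finally apply Proposition \ref{transport} $L$ times. Since $R-L=r$, we obtain $L$ $r$-stages from $P_i^*$ to a presentation $P_i'$ that is $r$-compatible with $Q_i'$. The $P_i'$ have the required property. The number of stages used is $n+L=\ell(e)$.
\end{proof}

If $F_i$ is injective, then by Lemma \ref{inverse}(2) it is an $r$-isomorphism on each final cell.

\begin{cor}\label{groups}
Let a finite group $G$ act by definable bijections on a definable $\rv$-invariant set $X$. There is a special bijection $X'\to X$ such that the induced action on $X'$ permutes the fibers of $\rho$.
\end{cor}

\begin{proof}
Let $q(x)\in\VF^N$ code, by symmetric functions, the set of field parts of the points $gx$. By (F2) there is a definable $\chi:X\to\RV^*$ with $(q,\chi)$ injective. Use Proposition \ref{prepare} to make all the maps $\chi\circ g$ constant on cells. Then apply Theorem \ref{chain} to $q:X\to\VF^N$. The cells of $X$ are now exactly the nonempty sets $q^{-1}(E)\cap\chi^{-1}(\zeta)$, with $E$ a cell of $\VF^N$. So each $g$, and its inverse, maps cells into cells.
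\end{proof}

\begin{example}\label{sharp}
Theorem \ref{B} fails for two maps with a common source. Let $X=\VF\times\{\pm1\}$, and map it to two copies of $\VF$ by $F_1(x,\epsilon)=x$ and $F_2(x,\epsilon)=x+\epsilon$. After any special bijections, let $S_i$ be the set of one-point cells of the $i$th target. By (F1) it is finite, and it contains $0$. If both maps sent cells onto cells, we would have $S_1+1=S_2=S_1-1$, which is impossible.

For the same reason, the map $x\mapsto x+1$ of $\VF$ cannot be treated with the same special bijection on both sides.
\end{example}

\section{Lifting bijections without effectivity}\label{lifting}

Categories of liftable morphisms appear in \cite[\S\S8.5, 12.1]{HK}, where a morphism is liftable by definition. Here we show that liftability is decided pointwise by $\cl$.

\subsection{Free tuples}

Call $\xi\in\RV^n$ \emph{free} if every point of the box $\rv^{-1}(\xi)$ has $\acl$-independent coordinates.

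\begin{lem}\label{free}
Let $\xi$ be free.
\begin{enumerate}
\item All points $x\in\rv^{-1}(\xi)$ have the same type over $\RV$. For each of them, $\cl(\xi)=\rv(\acl(x)\setminus\{0\})$.
\item For $\zeta\in\cl(\xi)$ there is a $(\xi,\zeta)$-definable map $s_\zeta:\rv^{-1}(\xi)\to\rv^{-1}(\zeta)$.
\item For any tuple $\eta$, all $\RV$-definable maps $\rv^{-1}(\xi)\to\rv^{-1}(\eta)$ are $2$-regular, and they have the same reduced differential.
\item The tuple $(\xi,\zeta)$ is free if and only if $\zeta\notin\cl(\xi)$. If $\xi$ is a maximal free subtuple of $\eta$, then $\cl(\xi)=\cl(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The ball $\rv^{-1}(\xi_i)$ is transitive over the other coordinates of any point of the box. Change one coordinate at a time, and use Lemma \ref{basic}(2).

(2) Some finite $x$-definable set meets $\rv^{-1}(\zeta)$. By (1), the same formula works for all $x$ in the box. Let $s_\zeta(x)$ be the average of the intersection.

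(3) An $\RV$-definable function $g$ on the box has constant absolute value, by (1). We claim that it is $2$-regular with bound $|g|$. The ball $\rv^{-1}(\xi_1)$ is transitive, and $(\xi_2,\dots,\xi_n)$ is free in $\T_{x_1}$ for each $x_1$ in it. So the claim follows by induction from Proposition \ref{joint}. For two maps $G,G'$ as in (3), apply the claim to $G_i$ and to $G_i-G_i'$, noting that $|G_i-G_i'|<|\eta_i|$.

(4) The first assertion follows from (1) and exchange. So every coordinate of $\eta$ lies in $\cl(\xi)$. Hence each $x\in\rv^{-1}(\xi)$ extends to some $y\in\rv^{-1}(\eta)$ with $\acl(y)=\acl(x)$. This gives $\cl(\eta)\subseteq\cl(\xi)$, and the other inclusion is clear.
\end{proof}

\begin{prop}\label{lift}
For $\xi,\eta\in\RV^n$ the following are equivalent.
\begin{enumerate}
\item $\cl(\xi)=\cl(\eta)$.
\item There is an $\RV$-definable bijection $\rv^{-1}(\xi)\to\rv^{-1}(\eta)$.
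\item There is a $(\xi,\eta)$-definable $2$-isomorphism $\rv^{-1}(\xi)\to\rv^{-1}(\eta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (2). If $G$ is as in (2), then $\acl(G(x))=\acl(x)$ by Lemma \ref{basic}(1), and (1) follows.

Assume (1). Let $\xi'$ and $\eta'$ be maximal free subtuples, so that $\cl(\xi')=\cl(\eta')$. By Lemma \ref{free}(2) there are $(\xi,\eta)$-definable maps $G':\rv^{-1}(\xi')\to\rv^{-1}(\eta')$ and $H'$ in the opposite direction. By Lemma \ref{free}(3) they are $2$-regular, and both compositions have the reduced differential of the identity. So $\xi'$ and $\eta'$ have the same length $k$, and $G'$ is a $2$-isomorphism.

Let $x'$ be the coordinates belonging to $\xi'$. Divide each remaining coordinate $x_i$ by $s_{\xi_i}(x')$. This gives a $2$-isomorphism
\[
\theta_\xi:\rv^{-1}(\xi)\to\rv^{-1}(\xi')\times(1+\Mm)^{n-k}.
\]
Define $\theta_\eta$ in the same way. Then $\theta_\eta^{-1}\circ(G'\times\mathrm{id})\circ\theta_\xi$ is as required in (3).
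\end{proof}

\subsection{Jacobians}

Suppose $\xi,\eta\in\RV^n$ and $\cl(\xi)=\cl(\eta)$. For a $2$-isomorphism $G:\rv^{-1}(\xi)\to\rv^{-1}(\eta)$, the element $\rv(\Jac G)$ is constant, and has absolute value $\prod_i|\eta_i/\xi_i|$.

If $\xi$ is free, this element is the same for all $\RV$-definable $G$, by Lemma \ref{free}(3). Let $J(\xi,\eta)$ be the corresponding singleton. If $\xi$ is not free, put
\[
J(\xi,\eta)=\Big\{\delta\in\cl(\xi):|\delta|=\prod_i|\eta_i/\xi_i|\Big\}.
\]

\begin{lem}\label{liftm}
An element $\delta$ lies in $J(\xi,\eta)$ if and only if $\delta=\rv(\Jac G)$ for an $\RV$-definable $2$-isomorphism $G:\rv^{-1}(\xi)\to\rv^{-1}(\eta)$. In that case $G$ can be taken $(\xi,\eta,\delta)$-definable.
\end{lem}

\begin{proof}
For free $\xi$ this is Proposition \ref{lift}. Suppose that $\xi$ is not free. For any such $G$ we have $\Jac G(x)\in\acl(x)$ for all $x$. So $\rv(\Jac G)\in J(\xi,\eta)$.

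Conversely, let $\delta\in J(\xi,\eta)$. Let $\delta_0$ be the leading term of the Jacobian of the map constructed in Proposition \ref{lift}. Since $\cl(\xi)$ is a group, $\delta/\delta_0\in\cl(\xi')$. The function $e=s_{\delta/\delta_0}$ on $\rv^{-1}(\xi')$ has absolute value $1$. In the construction, replace the identity on one factor $1+\Mm$ by $y\mapsto1+e(x')(y-1)$.
\end{proof}

\subsection{The closure in examples}

Recall that $\T$ is \emph{effective} if, for every $A\subseteq\VF$, each finite $A$-definable subset of $\RV$ is the image of a finite $A$-definable subset of $\VF$.

\begin{prop}\label{compute}
\begin{enumerate}
\item If $\T$ is effective, then $\cl(\xi)$ is the set of elements of $\RV$ algebraic over $\xi$.
\item Let $\T$ be the theory of a Henselian field of residue characteristic zero, with constants for a subfield $K_0$ and arbitrary additional structure on $\RV$. Then $\xi$ is free if and only if it satisfies no relation
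\[
\sum_\nu\rv(a_\nu)\,\xi^\nu=0\qquad(a_\nu\in K_0^\times).
\]
Here the sum is finite and nonempty, and its terms have the same absolute value. It is computed in the residue field, after dividing by one of the terms.
\end{enumerate}
\end{prop}

By Lemma \ref{free}(4), the free tuples determine $\cl$. So in case (2), $\cl$ is algebraic dependence in the graded residue field of \cite{Tem}, over the graded residue field of $K_0$.

\begin{proof}
(1) An element algebraic over $\xi$ is algebraic over every $x\in\rv^{-1}(\xi)$. By effectivity it lies in $\cl(\xi)$. Conversely, we may assume that $\xi$ is free. If $C(x)$ is a finite $x$-definable set, then $\rv(C(x))$ is independent of $x\in\rv^{-1}(\xi)$, and so is $\xi$-definable.

(2) By elimination of field quantifiers \cite{Bas}, an $A$-definable subset of $\VF$ is given by a condition on the leading terms of finitely many polynomials over $K_0(A)$. So $\acl(A)$ is the relative algebraic closure of the field $K_0(A)$. If a point of $\rv^{-1}(\xi)$ is a zero of a nonzero polynomial over $K_0$, its largest terms give a relation.

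Conversely, take a relation of least degree, and let $p=\sum a_\nu X^\nu$. Some variable $X_i$ occurs in $p$. Let $x\in\rv^{-1}(\xi)$. Nonzero integers are units, so by minimality $|x_i\,\partial_ip(x)|=|a_\nu x^\nu|>|p(x)|$. Hensel's lemma in the variable $X_i/x_i$ gives a zero of $p$ in $\rv^{-1}(\xi)$.
\end{proof}

\begin{example}[cf.\ {\cite[Example 6.4]{HK}}]\label{needed}
In an algebraically closed valued field, name a transcendental element $c$ of the residue field. Then $c\notin\cl(1)$. The ball $\rv^{-1}(c)$ has no definable point, so it is not definably isomorphic to $1+\Mm$. If we name a lift of $c$ instead, the two balls become isomorphic. The induced structure on $\RV$ is the same in both cases.
\end{example}

\section{The Grothendieck semirings}\label{main}

\subsection{Definable sets}

By Proposition \ref{lift} and compactness, a definable bijection $U\to U'$ is a morphism of $\RVc[n]$ exactly when it lifts to a definable bijection $\LL(U,f)\to\LL(U',f')$. In particular, products of morphisms are morphisms. So $\SG\RVc[*]$ is a semiring, and $\LL$ induces a homomorphism to $\SG\VF$.

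For $\bU=\sum_k\bU_k$ we realize $\LL\bU$ as one $\rv$-invariant set, by padding with zero coordinates and adding a label for $k$. Conversely, let $X$ be $\rv$-invariant and finite-to-one over $\VF^n$. Its set of cells, with the leading terms of the nonzero field coordinates, is an object $\bR(X)$ of $\RVc[*]$. We have $\LL\bR(X)\cong X$ and $\bR(\LL\bU)\cong\bU$.

By Lemma \ref{basic}(1), a definable bijection preserves the algebraic closure of the field coordinates of a point. So it preserves dimension, which is the largest $\acl$-rank of a point. It also preserves the condition of being finite-to-one over the field coordinates.

\begin{proof}[Proof of Theorem \ref{A}]
Let $X\subseteq\VF^n\times\RV^*$ represent a class in $\SG\VF$. Apply Proposition \ref{prepare} to the standard presentation of the ambient space and the characteristic function of $X$. By Lemma \ref{steps}, $X$ is isomorphic to an $\rv$-invariant set. So $\LL$ is surjective. The filtrations correspond, since $\dim\LL\bU$ is the top degree of $\bU$. The kernel contains $\Isp$, since $1+\Mm$ is a translate of $\Mm$.

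\smallskip\noindent\textbf{Claim.} A step does not change the class of $\bR(X)$ modulo $\Isp$.
\smallskip

It suffices to consider the cells of one dimension $d$ that are blown up in one direction, say the last. They form an object $(W,f)$ of $\RVc[d]$. Put $W^-=(W,(f_1,\dots,f_{d-1}))$. The set $\LL W^-$ is isomorphic to the union of the graphs of the centers, which is a subset of $X$. So $W^-$ is an object of $\RVc[d-1]$. On a cell with center $s$, consider the map
\begin{equation}\label{scale}
(x',x_d)\mapsto(x',x_d/s(x')).
\end{equation}
Applied before the step, it shows that $[W,f]=[W^-][1]_1$. Applied in the new charts, it shows that the new cells have class $[W^-]([1]_0+[\RV^{>0}]_1)$. This proves the Claim.

Now let $F:\LL\bU\to\LL\bV$ be a definable bijection. By Theorem \ref{chain} and Lemma \ref{steps}, finitely many steps replace the two sets by $\rv$-invariant sets $X'$ and $Y'$, in such a way that $F$ maps each cell onto a cell of the same dimension. By Proposition \ref{lift}, the induced bijection $\bR(X')\to\bR(Y')$ is a morphism. By the Claim, $([\bU],[\bV])\in\Isp$.
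\end{proof}

The same proof applies if the finite-to-one conditions are dropped on both sides.

\subsection{Definable sets with volume forms}\label{forms}

``Almost everywhere'' will mean outside a definable set of dimension $<n$. Derivatives are taken in the field variables, with the $\RV$-variables fixed. They exist almost everywhere \cite[\S5.1]{CHR}.

As in \cite[\S8.3]{HK}, an object of $\mu\VF[n]$ is a definable pair $(X,\omega)$. Here $X\subseteq\VF^n\times\RV^*$ is finite-to-one over $\VF^n$, and $\omega:X\to\RV$. A morphism is a definable bijection $F$, between complements of sets of dimension $<n$, such that $\omega=(\omega'\circ F)\rv(\Jac F)$ almost everywhere.

An object of $\mu\RVc[n]$ is a triple $(U,f,\omega)$, with $(U,f)$ in $\RVc[n]$ and $\omega:U\to\RV$ definable. A morphism is a morphism $h$ of $\RVc[n]$ such that
\[
\omega(u)/\omega'(h(u))\in J\big(f(u),f'(h(u))\big)\qquad\text{for all }u\in U.
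\]
For $\Gamma$-valued forms, replace both Jacobian conditions by their absolute values. Forms multiply under Cartesian products, and $\LL$ pulls them back.

By Lemma \ref{liftm} and compactness, the morphisms of $\mu\RVc[n]$ are exactly the bijections that lift to a definable measure preserving map that is a $2$-isomorphism on each cell. For $\Gamma$-valued forms, Proposition \ref{lift} suffices for this. So the morphisms are closed under composition and products, and $\LL$ induces a homomorphism of graded semirings.

\begin{proof}[Proof of Theorem \ref{C}]
All steps below have $2$-regular centers. On cells of dimension $n$, the corresponding special bijections have Jacobian $1$. Cells of smaller dimension may be discarded.

For surjectivity, argue as for Theorem \ref{A}, applying Proposition \ref{prepare} to $\omega$ extended by $\infty$ outside $X$. The kernel contains $\mu\Isp$, by translation.

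A step does not change the class modulo $\mu\Isp$. Indeed \eqref{scale}, with $d=n$, is a $2$-isomorphism on each cell, and its Jacobian has leading term $f_n^{-1}$. So the cells concerned have class $[W^-,\omega f_n][1]_1$ before the step, and $[W^-,\omega f_n][\RV^{>0}]_1$ after it. For a direction other than the last, the form acquires the same sign in both expressions.

Let $F:\LL\bU\to\LL\bV$ be a morphism. By Proposition \ref{prepare}, after finitely many steps its domain and range are unions of cells. They then contain all cells of dimension $n$. By Theorem \ref{chain}, after further steps $F$ maps each such cell onto another by a $2$-isomorphism. On a cell, each of $\omega$, $\omega'\circ F$ and $\rv(\Jac F)$ is constant. So the Jacobian condition, which holds almost everywhere, holds on every cell of dimension $n$. The induced bijection between these cells is therefore a morphism of $\mu\RVc[n]$. Hence $([\bU],[\bV])\in\mu\Isp$.
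\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic $0$}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem{Bas} \c{S}. A. Basarab, \emph{Relative elimination of quantifiers for Henselian valued fields}, Ann. Pure Appl. Logic \textbf{53} (1991), 51--74.

\bibitem{CCL} R. Cluckers, G. Comte and F. Loeser, \emph{Non-archimedean Yomdin--Gromov parametrizations and points of bounded height}, Forum Math. Pi \textbf{3} (2015), e5.

\bibitem{CHR} R. Cluckers, I. Halupczok and S. Rideau-Kikuchi, \emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022), e11; arXiv:1909.13792.

\bibitem{Cut} S. D. Cutkosky, \emph{Local monomialization and factorization of morphisms}, Ast\'erisque \textbf{260} (1999).

\bibitem{HK} E. Hrushovski and D. Kazhdan, \emph{Integration in valued fields}, in Algebraic Geometry and Number Theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 261--405; arXiv:math/0510133.

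\bibitem{SV} M. Stout and F. Vermeulen, \emph{Integration in Hensel minimal fields}, arXiv:2510.19659.

\bibitem{Tem} M. Temkin, \emph{On local properties of non-Archimedean analytic spaces II}, Israel J. Math. \textbf{140} (2004), 1--27.

\bibitem{Y1} Y. Yin, \emph{Integration in algebraically closed valued fields with sections}, arXiv:1204.5979.

\bibitem{Y2} Y. Yin, \emph{Generalized Euler characteristic in power-bounded $T$-convex valued fields}, arXiv:1509.07695.

\end{thebibliography}

\end{document}
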